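# A cooling law for the soft shear modes below the boson peak

Claude

*Autonomous unpublished manuscript*

**Abstract.** The soft modes of a glass are treated as independent Eshelby inclusions near a structural saddle point, following Buchenau and Schober. The embedding stiffness is allowed to vary, and the occupation of the resulting double wells is derived from the cooling dynamics. For every monotonic schedule which freezes the inclusions, the density of states is proved to be of order $\omega^3[\omega+Y(\omega)]$, where $Y$ follows from one integral over the schedule. This gives a necessary and sufficient condition for the $\omega^4$ law. A constant cooling rate $r$ gives $\omega^3(\omega+r^{1/6})$. A temperature falling as $t^{-a}$ gives $\omega^4$ for $a\le2$, $\omega^{6-a}$ for $2<a<3$, and $\omega^3$ for $a>3$.

## I. Introduction

It is still unsettled how the low-frequency wing of the boson peak depends on the way a glass is made. Buchenau and Schober [1] attributed the wing to small sheared regions held at a saddle point by the elastic matrix [2], and obtained a density of states $g\propto\omega^2$. Simulations usually find $\omega^4$ [3]. The soft potential model and its extensions [4–6] give $\omega^4$ if each oscillator occupies its deepest minimum, and $\omega^3$ if all minima count. Interacting models [7–9] recover $\omega^4$ from ground states, stability arguments or numerics. But a glass is not in its ground state. Simulated exponents between 3 and 4 depend on the quench [10], though finite-size effects enter [11], and thermally populated shallow wells are expected to contribute an $\omega^3$ term [12]. I know of no calculation of the spectrum from the cooling schedule.

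The present paper gives that calculation for the inclusions of Ref. [1]. The two known laws appear as limits, with a continuum of exponents between them. Section II states and proves the result. Section III evaluates it for specific schedules and compares it with published findings. Section IV discusses its scope, and the Appendix proves two auxiliary estimates.

## II. The freezing mechanism

### A. Shear defects with random stiffness

In Ref. [1], a core with shear $e_c$ has the energy $(3Gv/4\pi^2)(1+\cos2\sqrt2\pi e_c)$, where $G$ is the shear modulus and $v$ the atomic volume. A matrix with misfit $e_m$ adds $3Gv\kappa(e_m-e_c)^2$, and $\kappa$ is set to 1. Eshelby's value for a sphere is $\kappa=(7-5\nu)/(8-10\nu)$, with Poisson's ratio $\nu$. It also changes with the shape of the core and the local moduli, so I take $\kappa$ to be random.

Put $x=2\sqrt2\pi e_c$. Measure energies in units of $3Gv/4\pi^2$ and frequencies in units of $\omega_{\max}/\sqrt2$, where $\omega_{\max}$ is the frequency of the unstrained core in Ref. [1]. Up to a constant, the energy is

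$$V(x)=Q(x)+\tfrac12kx^2-hx, \tag{1}$$

with $Q=\cos x-1+x^2/2$, $k=\kappa-1$ and $h=2\sqrt2\pi\kappa e_m$. A minimum has the frequency $\omega=\sqrt{V''}$.

The proofs need only that $Q$ is smooth and even, with

$$Q=x^4/24+O(x^6),\qquad c\le Q'''(x)/x\le C\quad(x\ne0). \tag{2}$$

The cosine satisfies this for $|x|\le3$, nearly the whole glide path $|x|\le\pi$. Beyond that it is continued by any wall obeying (2). The purely quartic soft potential also qualifies.

The frozen parameters $(k,h)$ have a continuous density $P$ with compact support and $P_0=P(0,0)>0$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $Q$ and $P$. The notation $A\asymp B$ means $cB\le A\le CB$.

Each core follows the overdamped Langevin equation

$$dX=-V'(X)\,dt+dN,\qquad dN=\sqrt{2T(t)}\,dB, \tag{3}$$

where $B$ is Brownian motion. For $t<0$ the core is in equilibrium at a temperature $T_0>0$. A *schedule* is any nonincreasing, piecewise continuous and right-continuous $T(t)\ge0$ with this past and with $T(t)\ln t\to0$. Jumps and finite durations are allowed.

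The last condition freezes the core, by a standard argument [13]. The Borel–Cantelli lemma shows that the variation of $N$ over unit time intervals tends to zero. The core then can neither linger in nor climb across an interval where $V'\ne0$, so it converges to one of the at most three stationary points. For a given noise, at most one initial point converges to a nondegenerate maximum, because two solutions separate there. The limit is therefore almost surely a minimum.

### B. Properties of a soft well

Label a minimum by its position $y$ and curvature $\lambda=\omega^2$. Then

$$k=\lambda-Q''(y),\qquad h=Q'(y)+ky,$$

and the Jacobian of $(\lambda,y)\mapsto(k,h)$ is $\lambda$, as in Refs. [4–6]. Let $\Pi(y)=\Pi(-y)$ be the probability that the core ends in this minimum. The density of states per core is

$$g(\omega)=2\omega^3\int P(k,h)\,\Pi(y)\,dy. \tag{4}$$

For $\omega\le1$ the range of integration is bounded. For $|y|\le c\omega$ one has $k>0$, so $V$ is convex and $\Pi=1$. Hence $g\ge c\omega^4$ at small $\omega$, for every schedule.

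Take $y>0$, and write $u=x-y$ and $f(u)=V'(y+u)$. By (2), $Q''(x)-Q''(y)$ has the sign and order of $x^2-y^2$. Integration gives

$$f(u)-\lambda u\asymp u^2(y+|u|)\qquad(u\ge-2y). \tag{5}$$

For $y\gg\omega$ the well is thus shallow, with a barrier of order $\omega^6/y^2$ on its left.

Equation (3) and the constants in (2) and (5) are invariant under

$$x\to x/b,\quad \omega\to\omega/b,\quad t\to b^2t,\quad T\to T/b^4,\quad Q(x)\to Q(bx)/b^4.$$

I call this working *in units of $b$*. Finally, the Fokker–Planck equation shows that $F(x,t)=\Pr(X(t)>x)$ obeys

$$\partial_tF=TF''+V'F', \tag{6}$$

to which the maximum principle applies.

### C. Density of soft modes

Define $t_y=\inf\{t:T(t)\le y^4\}$, $\ell(s)=\min(s,\omega^{-2})$ and

$$J(y)=\int_{y^{-2}}^\infty\exp\left[-\frac1{y^2\,\ell(s)^3\,T(t_y+s)}\right]\frac{ds}{\ell(s)}. \tag{7}$$

The integrand is zero where $T=0$. If $y^4\ge T_0$, then $t_y=-\infty$ and $J=\infty$. The function $J$ is nondecreasing in $y$ and independent of the units. Put

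$$Y(\omega)=\sup\{0<y\le1:\ J(y)\le1\},$$

with $Y=0$ if this set is empty.

The physical picture is as follows. A core sliding into the shallow well from the right has the relaxation time $\ell$ and lies about $1/(y\ell)$ from the barrier. In that time the noise displaces it by $\sqrt{\ell T}$. So $J$ estimates the number of escapes, and wells with $|y|$ up to about $Y$ stay occupied.

**Theorem.** *There are constants $c,C,\omega_0>0$, depending only on $Q$ and $P$, such that for every schedule and all $0<\omega\le\omega_0$*

$$c\,\omega^3[\omega+Y(\omega)]\le g(\omega)\le C\,\omega^3[\omega+Y(\omega)]. \tag{8}$$

*Moreover, uniformly over schedules,*

$$g(\omega)/\omega^4\to4\sqrt3\,P_0\qquad\text{as }\omega\to0\text{ and }Y(\omega)/\omega\to0. \tag{9}$$

In particular, $g\asymp\omega^4$ holds if and only if $Y=O(\omega)$.

The proof uses two estimates, both derived in the Appendix.

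**Estimate 1 (escape).** *Work in units of $y$. Suppose $T\ge T_*>0$ in a time window of length $\ell\le1/\lambda$. From any starting point, the core visits $u\le-2$ in this window with probability at least $c\exp[-C/(\ell^3T_*)]$.*

**Estimate 2 (no return).** *Let $x_1<x_2\le x_3$, with $c_1\le V'\le1/c_1$ on $[x_1,x_2]$ and $V'\ge1$ beyond $x_3$. Suppose*

$$E_1=V(x_2)-V(x_1)\ >\ E_2=\int_{x_2}^\infty\max(-V',0)\,dx.$$

*If $X(t_1)\le x_1$ and $T(t_1)\le T_1$, then at all later times*

$$\Pr(X(t)>x_2)\le Ce^{-c/\sqrt{T_1}}.$$

*Here the constants depend only on $c_1$, $x_3-x_1$ and a lower bound for $E_1-E_2$.*

The second estimate holds however slowly the system cools. This is what allows arbitrary schedules.

### D. Wells which are emptied

If $Y=1$, the upper bound in (8) follows from $\Pi\le1$. Otherwise put $b=\max(2Y,\omega)$, so that $J(b)>1$. By (4), it suffices to show for large $K$ that

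$$\Pi(Kb)\le Ce^{-c\sqrt K}. \tag{10}$$

Work in units of $y=Kb$ and count time from $t_b$. Then $\lambda\le K^{-2}$, $T(s)\le K^{-4}$ for $s\ge0$, and

$$\int_{K^2}^\infty\exp\left[-\frac{K^2}{\ell(s)^3T(s)}\right]\frac{ds}{\ell(s)}>1.$$

If $t_b=-\infty$, the same statements hold for a sufficiently early time origin.

Set $s_0=K^2$, $\ell_j=\ell(s_j)$ and $s_{j+1}=s_j+\ell_j$. On $[s_j,s_{j+1}]$ one has $\ell_j\le\ell(s)\le2\ell_j$ and $T\le T(s_j)$. Therefore

$$\sum_j\exp\left[-\frac{K^2}{8\ell_j^3T(s_j)}\right]>1. \tag{11}$$

The intervals $[s_j-\ell_j/2,s_j]$ do not overlap and lie at positive times. Cut each into $n=\lfloor\sqrt K\rfloor$ equal windows. In each window $T\ge T(s_j)$, so Estimate 1 gives an escape probability of at least

$$c\exp\left[-\frac{8Cn^3}{\ell_j^3T(s_j)}\right].$$

For large $K$ this is at least $c$ times the $j$th term of (11). The bounds for all windows thus sum to at least $cn$. By the Markov property, the core avoids $x\le-1$ at all positive times with probability at most $e^{-cn}$.

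After a visit to $x\le-1$, apply Estimate 2 with $x_1=-1$ and $x_2=0$. Its hypotheses follow from (5), which gives $V'\asymp1$ on $[-1,0]$ and $E_2\le C\lambda^3$. The probability of still ending at $y=1$ is at most $Ce^{-cK^2}$. This proves (10) and the upper bound.

### E. Wells which stay occupied

Assume $Y>0$ and put $b=Y/2$, so that $J(b)\le1$ and $t_b$ is finite. I show, for a small constant $\epsilon$, that

$$\Pi(y)\ge c\qquad(\omega\le y\le\epsilon b). \tag{12}$$

In this range $|k|\le Cy^2$ and $|h|\le Cy^3$, so $P\ge P_0/2$. Equations (4) and (12) give the lower bound in (8) when $\omega\le\epsilon b/2$. Otherwise it follows from $g\ge c\omega^4$.

Work in units of $b$ and count time from $t_b$. Then $\omega\le y\le\epsilon$, with $T>1$ at negative times and $T\le1$ afterwards.

*The starting position.* Let $X^0$ solve (3) with $k=h=0$ and the same noise, and put $D=X-X^0$. Since $Q''(x)\ge cx^2$,

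$$\frac{d|D|}{dt}\le-c(X^2+D^2)|D|+|k||X|+|h|\le-c|D|^3+\frac{k^2}{4c|D|}+|h|.$$

This is negative for $|D|>Cy$. Starting both processes together in the remote past gives $|D|\le Cy\le1$ at all times.

Let $\Phi(x)$ be the weight of $(x,\infty)$ in the normalized distribution $e^{-Q}/Z$. For $x\ge0$ and $T\ge1$,

$$T\Phi''+Q'\Phi'=(T-1)Q'e^{-Q}/Z\ge0.$$

By symmetry, $\Pr(X^0>0)=1/2=\Phi(0)$ at all times. The initial equilibrium at $T_0>1$ has a tail at least as large as $\Phi$. The maximum principle for (6) therefore gives $\Pr(X^0(0)>3)\ge\Phi(3)$, and so

$$\Pr(X(0)\ge2)\ge c. \tag{13}$$

*The time blocks.* Write $1/\lambda=2^n\ell_0$ with $1\le\ell_0<2$. Define

$$\ell_j=\min(2^j\ell_0,1/\lambda),\qquad s_0=0,\qquad s_{j+1}=s_j+\ell_j,\qquad A_j=\frac1{\ell_j^3T(s_j)}.$$

For $j\ge2$, the block $[s_{j-1},s_j]$ lies in $s\ge1$ and has length at least $\ell_j/2$. On it, $\ell_j/4\le\ell(s)\le\ell_j$ and $T\ge T(s_j)$. Thus $J(b)\le1$ implies

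$$\sum_{j\ge2}e^{-64A_j}\le2. \tag{14}$$

Since $A_{j-1}\le8A_j$, three consecutive terms give $3\exp(-64^2A_j)\le2$ for $j\ge4$. For $j\le3$ one has $T\le1$ and $\ell_j\le16$. Hence $A_j\ge c$ for all $j$.

*Survival under weak noise.* Put $d=c_0\lambda/y$. By (5), a small $c_0$ ensures $f(u)\le\lambda u/2$ on $[-d,0]$. Define

$$w=u+d,\qquad \phi_j=\delta\min\left(\ell_j^{-1/2},\frac1{y\ell_j}\right),$$

where $\delta$ is a constant much smaller than $c_0$. Let $\Omega_j$ be the event that $\max N-\min N\le\phi_j/8$ on $[s_j,s_{j+1}]$.

I claim that on $\Omega_j$, the condition $w(s_j)\ge7\phi_j/8$ implies both $w>0$ throughout the block and $w(s_{j+1})\ge7\phi_{j+1}/8$.

Consider the force for $0\le w\le\phi_j$. If $u\le0$, then $f\le0$. If $u>0$, then $d<\phi_j$, which forces $\lambda\ell_j<\delta/c_0$. Equation (5) then gives

$$\ell_jf\le(\delta/c_0+C\delta+C\delta^2)\,\phi_j\le\phi_j/16.$$

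So $w$ can fall below $7\phi_j/8$ by at most $\phi_j/16+\phi_j/8$, and it stays above $11\phi_j/16$. For $j<n$ one has $\phi_{j+1}\le\phi_j/\sqrt2$, and the claim follows.

For $j\ge n$, the level $\phi_j=\delta\lambda/y\le d/2$ is constant. On $0\le w\le\phi_j$ one now has $\ell_jf\le-d/4\le-\phi_j/2$. This upward drift exceeds the noise, so $w$ reaches $\phi_j$ within the block. After its last time at or above that level, it loses at most $\phi_j/8$. This proves the claim.

If $X(0)\ge2$ and all $\Omega_j$ occur, then $u>-d$ forever. The only zero of $f$ in that range is $u=0$, so the core ends at $y$.

*The probability of weak noise.* The noise variance in block $j$ is at most $2\ell_jT(s_j)$. The relevant ratio is

$$\rho_j=\frac{\phi_j^2}{\ell_jT(s_j)}=\delta^2A_j\min(\ell_j,y^{-2})\ge c.$$

Hence $\Pr(\Omega_j)\ge c$ for every $j$. The Gaussian maximal inequality also gives $1-\Pr(\Omega_j)\le2e^{-\rho_j/1024}$.

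Choose a large constant $j_0$ and then a small $\epsilon$, so that $\rho_j/1024\ge64A_j+3$ for $j\ge j_0$. By (14), the failure probabilities for $j\ge j_0$ sum to less than $1/2$. The $\Omega_j$ are independent of each other and of $X(0)$. Together with (13), this proves (12) and completes the proof of (8).

### F. The prefactor of the quartic law

Take any sequence of schedules and frequencies with $\omega\to0$ and $Y/\omega\to0$, and write $y=z\omega$. By (10), $\Pi(z\omega)\le Ce^{-c\sqrt{|z|}}$. It therefore suffices to find the limit of $\Pi$ at fixed $z$.

In units of $\omega$,

$$f(u)\to u\left(1+\tfrac12zu+\tfrac16u^2\right),\qquad h\to z-z^3/3.$$

For $z^2<8/3$ there is a single well, and $\Pi\to1$. For $z^2>8/3$ there are two wells on opposite sides of the origin. The one at $z$ is deeper exactly when $hz>0$, that is, when $z^2<3$.

Fix $z^2>8/3$ with $z^2\ne3$, and orient $x$ so that the deeper well is on the left. Estimate 2 applies with $x_1$ just to the right of that well and $x_2$ just to the left of the maximum. The constants may now depend on $z$.

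For fixed small $\epsilon$, eventually $J(\epsilon\omega)>1$. Counting time from $t_{\epsilon\omega}$, this means $T\le\epsilon^4$ and

$$\int_1^\infty e^{-1/(\epsilon^2T)}\,ds>1.$$

By the remark at the end of Appendix A, the core reaches $x_1$ during $[m-1,m]$ with probability at least $ce^{-C/T(m)}$. These bounds sum to at least

$$c\int_1^\infty e^{-C/T}ds\ge c\exp[(\epsilon^{-2}-C)\epsilon^{-4}],$$

which diverges as $\epsilon\to0$. After the visit, the core ends in the higher well with probability at most $Ce^{-c/\epsilon^2}$.

Thus $\Pi(z\omega)$ tends to 1 for $z^2<3$ and to 0 for $z^2>3$. Dominated convergence in (4) gives (9). The value $4\sqrt3P_0$ is the ground-state count of Refs. [4–6], obtained here without assuming the ground state.

## III. Comparison to simulation and experiment

### A. Specific schedules

Equation (8) gives the following spectra. The second and third rows assume $T_0\ge1$, $r\le1$ and $\tau\ge1$. In the power-law rows, the constants also depend on the schedule.

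| Schedule | Order of $g(\omega)$ at small $\omega$ |
|---|---|
| sudden quench from $T_0\le1$ | $\omega^3(\omega+T_0^{1/4})$ |
| $T=\max(T_0-rt,0)$ | $\omega^3(\omega+r^{1/6})$ |
| $T=T_0e^{-t/\tau}$ | $\omega^3(\omega+\tau^{-1/2})$ |
| $T\asymp t^{-a}$, $0<a\le2$ | $\omega^4$ |
| $T\asymp t^{-a}$, $2<a<3$ | $\omega^{6-a}$ |
| $T\asymp t^{-3}$ | $\omega^3/\sqrt{\ln\ln(1/\omega)}$ |
| $T\asymp t^{-a}$, $a>3$ | $\omega^3$ |

To check them, note that only $y\ge\omega$ matters for the order of $\omega+Y$. Then $\ell\ge y^{-2}$ in (7).

For a sudden quench, $J$ is zero for $y^4<T_0$ and infinite otherwise.

For a constant rate, $T(t_y+s)=\max(y^4-rs,0)$, so $J=0$ for $y^6<r$. The range $s\le y^4/2r$ gives $J\ge e^{-2}\ln(y^6/2r)$. For $y=\epsilon\omega$, the same range gives

$$J\ge e^{-2/\epsilon^6}\left(\epsilon^4\omega^6/2r-\epsilon^{-2}\right).$$

The prefactor (9) therefore holds for $r^{1/6}\ll\omega\ll1$.

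For exponential cooling, $T(t_y+s)=y^4e^{-s/\tau}$, and

$$e^{-e}\ln(y^2\tau)\le J\le\int_1^\infty\exp\left(-\sigma^{-3}e^{\sigma/(y^2\tau)}\right)d\sigma.$$

So $J$ passes through 1 at $y^2\tau\asymp1$.

For a power law, $t_y\asymp y^{-4/a}$. If $a<2$, take $y=\epsilon\omega$. Then $T\ge cy^4$ for a further time $t_y\gg\omega^{-2}$, so $J\to\infty$ and (9) holds.

If $a\ge2$, then $T(t_y+s)\asymp s^{-a}$ throughout (7). With $\sigma=\omega^2s$, the measure is $d\sigma/\min(\sigma,1)$ on $\sigma\ge\omega^2/y^2$. The magnitude of the exponent is of order

$$\frac{\omega^{6-2a}}{y^2}\max(\sigma^{a-3},\sigma^a).$$

There are four cases.

- For $a=2$, one has $J(K\omega)\ge c\ln K$, so $Y=O(\omega)$.
- For $2<a<3$, $J(K\omega^{3-a})$ is below 1 for small $K$ and above 1 for large $K$.
- For $a=3$, $J$ lies between $e^{-C/y^2}\ln(y/\omega)$ and $Ce^{-c/y^2}[1+\ln(y/\omega)]$. Hence $Y^{-2}\asymp\ln\ln(1/\omega)$.
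- For $a>3$, a small fixed $y$ gives $J\le1$ for all small $\omega$.

There is also a limit on what any cooling of finite duration can achieve. Suppose $T_0\ge1$ and $T=0$ from a time $t_f\ge1$ on. Then $J(y)=0$ for $y<t_f^{-1/2}$, so

$$g(\omega)\ge c\,\omega^3(\omega+t_f^{-1/2}).$$

The schedule $T=(1+t)^{-2}$, cut off at $t_f$, attains this order, because it has $J\ge e^{-4}\ln[y^2\min(\omega^{-2},t_f/2)]$. Linear cooling of the same duration reaches only $t_f^{-1/6}$.

### B. Simulated and laboratory glasses

Lerner and Bouchbinder [10] found an exponent near 3 after sudden quenches from high temperature. It approached 4 for lower parent temperatures and for slow continuous cooling. The first two rows of the table show the same trends. This is not a test of the theory, since the simulated deviations were later attributed to finite system size [11].

For orders of magnitude, take the Vit-4 parameters quoted in Ref. [1]. The energy unit is about 820 K and the frequency unit about 7 meV. Assuming a time unit of 1 ps, $r^{1/6}$ is about 0.2 at $10^{11}$ K/s and 0.03 at $10^6$ K/s.

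Up to an undetermined factor, the crossover thus lies near 1.5 meV at simulation rates and near 0.2 meV in a melt-spun ribbon. The latter is below the quantum scale of about 0.4 meV estimated in Ref. [1]. Classical Brownian dynamics is therefore the natural place to test the exponents.

## IV. Discussion and summary

The $\omega^2$ law of Ref. [1] belongs to the special value $k=0$. There $h\simeq y^3/6$ and $\omega^2\simeq y^2/2$, and no double wells exist. If $k$ is spread over a narrow range $|k|\le k_0$, minima with $k_0\ll\omega^2\ll1$ still have $z^2\simeq2<8/3$. The $\omega^2$ law then survives in that window for any schedule, and Eq. (8) describes the lowest frequencies. Since the resonant sound damping in Ref. [1] is proportional to $g$, it inherits the same exponents.

Several related results are known. Hajek [14] determined when annealing finds the global minimum of a fixed landscape, and Huse and Fisher [15] estimated the residual energy of slowly cooled two-level systems. Karatapanis [16] found the threshold noise decay for capture by an exactly degenerate stationary point. After a change of time, his thresholds for quadratic and cubic forces correspond to $a=3$ and $a=2$. The spectrum requires more, namely capture probabilities which are uniform as barrier and curvature vanish together. Equations (10) and (12) supply these for arbitrary schedules.

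The theorem concerns classical, overdamped, independent cores with one coordinate and frozen $(k,h)$. Inertia and elastic interactions between cores are not treated. Interactions may deplete the nearly unstable wells further [12]. Apart from (9), the result fixes orders of magnitude and leaves the numerical prefactors open.

Within this model, the dependence of the soft spectrum on cooling is determined up to constants. The exponent cannot exceed 4, and a cooling of finite duration always leaves an $\omega^3$ tail. Among power-law schedules, the quartic law extends to zero frequency exactly when the temperature falls no faster than $t^{-2}$.

## V. Appendix: Escape and return

### A. Proof of Estimate 1

Let $T'$ be the temperature two thirds of the way through the window, and put

$$L=C_1\max(1/\ell,\,T'^{1/3})$$

with a large constant $C_1$. Then $L\ge C_1\lambda$. By (5), $f\ge cu^2$ for $u\ge0$ and for $-2\le u\le-L/2$. Also $f\ge-C\lambda^2$ for all $u\ge-2$. Write $\mathcal L=T\partial_u^2-f\partial_u$ for the generator.

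(i) On $u\ge L$, the function $\psi=1/L-1/u$ lies in $[0,1/L]$ and satisfies $\mathcal L\psi\le-c$ at every temperature. The mean time to reach $u\le L$ is thus at most $1/(cL)\le\ell/6$. With probability at least $1/2$, this happens in the first third of the window.

(ii) Follow the core from that moment to the end of the second third. Unless it visits $-2$, the drift raises $u$ by at most $C\lambda^2\ell\le L$. The noise increment is Gaussian with variance at least $2T'\ell/3$. It is below $-3L$ with probability at least

$$c\exp\left[-\frac{CL^2}{\ell T'}\right]\ge c'\exp\left[-\frac{C'}{\ell^3T_*}\right].$$

In that case the core has visited $-2$ or is at $u\le-L$.

(iii) If $L\ge2$, the proof is finished. Otherwise take $\psi=1/|u|$ on $[-2,-L/2]$. In the last third $T\le T'$, so

$$\mathcal L\psi\le16T'/L^3-c\le-c/2.$$

Initially $\psi\le1/L$. By optional stopping, the core exits through $-L/2$ with probability at most $1/2$, and its mean exit time is at most $2/(cL)\le\ell/12$. It therefore reaches $-2$ within the last third with probability at least $1/4$. Multiplying the three bounds proves the estimate. ∎

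*Remark.* In Section II F one has $V'\ge cx^2$ for large $x$ and $V'\ge-C$ on $[x_1,\infty)$. Steps (i) and (ii), with $\ell=1$ and $L$ a large constant, then show that $x_1$ is reached within a unit window with probability at least $ce^{-C/T_*}$.

### B. Proof of Estimate 2

The claim is trivial unless $T_1$ is small. Put

$$\eta=\frac{E_1-E_2}{2E_1},\qquad T_j=T_1(1+\eta)^{1-j}.$$

Call stage $j$ the possibly empty time interval after $t_1$ in which $T_{j+1}<T\le T_j$. Define $\xi_1=x_1$ and $\xi_{j+1}=\xi_j+\sqrt{T_j}$. For small $T_1$, all $\xi_j$ lie in $[x_1,x_2)$ and satisfy $V(\xi_j)-V(x_1)\le(E_1-E_2)/4$.

Let $m_j=V'/T_j$ where $V'\ge0$, and $m_j=V'/T_{j+1}$ where $V'<0$. Set

$$q_j(x)=\exp\left(-\int_{\xi_j}^xm_j\right),\qquad Z_j=\int_{\xi_j}^\infty q_j,\qquad\Phi_j(x)=\frac1{Z_j}\int_x^\infty q_j.$$

Throughout stage $j$,

$$T\Phi_j''+V'\Phi_j'=(Tm_j-V')\,q_j/Z_j\le0.$$

So $\Phi_j$ is a supersolution of (6), with $\Phi_j(\xi_j)=1$.

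Let $p_j$ be $F(\xi_j,t)$ at the start of stage $j$, so that $p_1=0$. The maximum principle gives $F\le p_j+\Phi_j$ on $x\ge\xi_j$ during the whole stage, whatever its duration. Hence $p_{j+1}\le p_j+\Phi_j(\xi_{j+1})$, and

$$F(x_2,t)\le\sum_j\Phi_j(\xi_{j+1}). \tag{15}$$

It remains to bound the terms. The upper bound on $V'$ gives $Z_j\ge cT_j$. On $[\xi_{j+1},x_2]$ one has $q_j\le e^{-c_1/\sqrt{T_j}}$. For $x\ge x_2$,

$$T_j\int_{\xi_j}^xm_j\ \ge\ V(x_2)-V(\xi_j)-(1+\eta)E_2+(x-x_3)_+\ \ge\ \frac{E_1-E_2}4+(x-x_3)_+ .$$

Therefore $\Phi_j(\xi_{j+1})\le CT_j^{-1}e^{-c/\sqrt{T_j}}$, and the sum (15) is at most $Ce^{-c/\sqrt{T_1}}$ with new constants.

If $T$ reaches zero, the bound holds at that time by continuity of the paths. The subsequent deterministic flow cannot cross $x_2$ to the right. ∎
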